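\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage[english]{babel}
\usepackage[margin=1.1in]{geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{Defi}[prop]{Definition}
\newtheorem{Exam}[prop]{Example}
\newenvironment{defi}{\begin{Defi} \rm}{\end{Defi}}
\newenvironment{ex}{\begin{Exam} \rm}{\end{Exam}}
\newenvironment{proof}{\noindent{\bf Proof.}\ }{\hspace*{\fill}$\diamond$\medskip\par}

\newcommand{\ff}{{\mathbb F}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\one}{{\bf 1}}
\newcommand{\wt}{\mathrm{wt}}

\title{A characterization of codes that have an error-correcting pair\\ close to the Singleton bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

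\begin{document}

\maketitle

\begin{abstract}
M\'arquez-Corbella and Pellikaan proved that the MDS codes of redundancy $2t$ with a $t$-error-correcting pair are the generalized Reed-Solomon codes, and asked for an analogue in positive genus. We give such an analogue. Let $C$ be a linear code of redundancy $2t+g$ and dual distance at least $g+3$, where $t\geq\max\{2,3g+1\}$. Then $C$ has a $t$-error-correcting pair if and only if, after puncturing in some number $e$ of positions without loss of dimension, it is a subcode of an algebraic geometry code of designed distance at least $2t+1$ on an integral, possibly singular, curve of arithmetic genus at most $g-e$. The case $g=1$ settles the problem for MDS codes of even minimum distance at least $10$, and in that case the bound on $t$ is optimal.
\end{abstract}

\section{Introduction}

An error-correcting pair (ECP) for a linear code is a pair of auxiliary codes that reduces decoding to linear algebra. The notion is due to Pellikaan \cite{P92} and K\"otter \cite{K92}. An $[n,k]$ code with a $t$-ECP corrects $t$ errors, so its redundancy is $n-k=2t+g$ for some $g\geq 0$. M\'arquez-Corbella and Pellikaan \cite[Theorem 6.2]{MP} showed that for $g=0$ such a code is a generalized Reed-Solomon (GRS) code. They closed with the question whether algebraic geometry (AG) codes of positive genus admit a similar characterization.

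We answer this question for all $g$ and $t\geq 3g+1$, that is for
$$
t>\tfrac37\,(n-k)\qquad\mbox{instead of}\qquad t=\tfrac12\,(n-k).
$$
The code need not be MDS. We only assume that any $g+2$ columns of a generator matrix are independent, which for an MDS code means $k\geq g+2$. The result is that such a code has a $t$-ECP exactly when, up to puncturing in at most $g$ positions, it lies in an AG code of designed distance at least $2t+1$ and of correspondingly small genus.

Earlier results on pairs with $g>0$ concern $g\leq 2$. For MDS codes with $g=1$, He and Liao \cite{HL} and Xiao and Liao \cite{XL} proved that the code is GRS under additional conditions on the pair. He, Zhang and Liao \cite{HZL} restricted the parameters of pairs for near-MDS codes, and Li et al.\ \cite{LLLZL} constructed pairs for a family of non-GRS codes. The closest structural results that we know are those of Couvreur, Tan{\i}sal{\i} and Z\'emor \cite{CTZ} and of Li and Yuan \cite{LY} on MDS codes $A$ with $\dim A*A=2\dim A$. This is the symmetric counterpart of $g=1$, which for points in uniform position belongs to Castelnuovo theory \cite{EH}. For subspaces of a function field, larger $g$ is treated in \cite{CZ,TW}, in analogy with Freiman's $3k-4$ theorem. In our problem no function field is given, and most of the work goes into constructing one.

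Section \ref{AG:section} gives the background on AG codes on integral curves. Section \ref{ECP:section} recalls error-correcting pairs and proves their existence for these codes.

In Section \ref{Systems:section} we modify a pair by two operations until it behaves like a pair of complete linear series. Section \ref{Curve:section} attaches a curve to the outcome. Some positions are lost in this process. In Section \ref{Length:section} we therefore use the curve to add new positions to the code, so that a second run of the process loses only new ones.

The main theorem, the case of even minimum distance and two examples on the range of $t$ are in Section \ref{MT:section}.

\subsection{Notation}

We work over the algebraic closure $\ff$ of a finite field $\ff_q$. An $\ff_q$-linear code is identified with the $\ff$-linear code that it generates, which has the same parameters. Every code, curve or sheaf that occurs is defined over some finite extension of $\ff_q$.

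The dimension and minimum distance of a code $C$ are $k(C)$ and $d(C)$. The coordinatewise product of two words is $a*b$, and $A*B$ is the span of all $a*b$ with $a\in A$ and $b\in B$. For a set $Z$ of positions, $a_Z$ is the restriction of $a$ to $Z$, and
$$
C|_Z=\{c_Z\mid c\in C\},\qquad C(Z)=\{c\in C\mid c_Z=0\}.
$$
The code obtained by deleting the positions in $I$ is the punctured code $C_I$. A code is \emph{nondegenerate} if no coordinate vanishes on it identically. A word given on a subset of the positions is extended by zeros when we say that it lies in $C^\perp$.

\section{Algebraic geometry codes}
\label{AG:section}

Let $X$ be an integral projective curve of arithmetic genus $\gamma$, with dualizing sheaf $\omega$. A \emph{rank one sheaf} on $X$ is a coherent torsion-free sheaf $\cF$ of generic rank one. Its degree is $\deg\cF=\chi(\cF)+\gamma-1$. We write $\ff_\xi$ for the skyscraper sheaf of length one at a point $\xi$. For cohomology and duality we refer to \cite{AK,Har}.

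\begin{defi}
Let $\xi_1,\ldots,\xi_n$ be points of $X$, let $\cF$ be a rank one sheaf, and let
$\cF\to\bigoplus_{i=1}^n\ff_{\xi_i}$
be a surjection of sheaves. The image $C(X,\cF)$ of $H^0(\cF)$ in $\ff^n$ is an \emph{AG code} on $X$. Its \emph{designed distance} is $n-\deg\cF$.
\end{defi}

If $X$ is smooth, then the points are distinct and these are the usual AG codes with column multipliers. For $\gamma=0$ they are the GRS codes. A singular point may be used several times, with independent linear forms on the fibre of $\cF$.

For a set $Z$ of positions, let $\cF_Z$ be the kernel of $\cF\to\bigoplus_{i\in Z}\ff_{\xi_i}$. Then $\chi(\cF_Z)=\chi(\cF)-|Z|$.

\begin{lemma}\label{AG:lemma}
The following statements hold.
\begin{enumerate}
\itemsep0em
\item If $\chi(\cF)\geq\gamma$, then $H^1(\cF)=0$.
\item The minimum distance of $C(X,\cF)$ is at least its designed distance.
\item The dual of $C(X,\cF)$ is an AG code $C(X,\cF')$ with $\chi(\cF')=n-\chi(\cF)$. Its designed distance is $\chi(\cF)-\gamma+1$.
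\end{enumerate}
\end{lemma}

\begin{proof}
A nonzero map between rank one sheaves is injective with cokernel of finite length. If $H^1(\cF)\neq0$, then there is a nonzero map $\cF\to\omega$, so $\chi(\cF)\leq\chi(\omega)=\gamma-1$. A nonzero section whose word vanishes on $Z$ gives a nonzero map $\cO_X\to\cF_Z$, so $|Z|\leq\deg\cF$. This proves the first two statements.

Write the evaluation as $0\to\cK\to\cF\to\cT\to0$. Since $\mathcal{E}xt^1(\cF,\omega)=0$, we get
$$
0\to\mathcal{H}om(\cF,\omega)\to\cF'=\mathcal{H}om(\cK,\omega)\to\mathcal{E}xt^1(\cT,\omega)\cong\textstyle\bigoplus_i\ff_{\xi_i}\to0 .
$$
By Serre duality $\chi(\cF')=-\chi(\cK)$, and $H^0(\cF')\to\ff^n$ is the transpose of the connecting map $\ff^n\to H^1(\cK)$. The kernel of the latter is $C(X,\cF)$.
\end{proof}

\section{Error-correcting pairs}
\label{ECP:section}

\begin{defi}
A pair $(A,B)$ of codes of length $n$ is a \emph{$t$-error-correcting pair} for $C$ if
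$$
\begin{array}{llll}
\mbox{E.1}& (A*B)\perp C,\qquad & \mbox{E.3}& d(B^\perp)>t,\\
\mbox{E.2}& k(A)>t, & \mbox{E.4}& d(A)+d(C)>n.
\end{array}
$$
\end{defi}

We use the analogues for codes of the theorems of Cauchy-Davenport and Vosper.

\begin{prop}\label{CD}
Let $A$ and $B$ be nondegenerate codes of length $n$, with $B$ MDS.
\begin{enumerate}
\itemsep0em
\item $k(A*B)\geq\min\{n,\,k(A)+k(B)-1\}$.
\item If also $A$ is MDS, $k(A),k(B)\geq2$ and $k(A*B)=k(A)+k(B)-1\leq n-2$, then $A$ and $B$ are GRS codes with a common evaluation-point sequence.
\end{enumerate}
\end{prop}

\begin{proof}
See \cite[Theorems 7 and 23]{MZ}.
\end{proof}

\begin{lemma}\label{zeros}
Let $0\leq g\leq t-2$. Let $A$ be nondegenerate of dimension $t+1$ and let $B$ be MDS of dimension $t$. If $d(A*B)\geq2$ and $k(A*B)\leq 2t+g$, then every nonzero word of $A$ has at most $t+g$ zeros.
\end{lemma}

\begin{proof}
Let $Z$ be the zero set of a nonzero word. We may assume $|Z|>t$. Put $r=k(A(Z))\geq1$. On the complement of $Z$ the code $A(Z)$ is nondegenerate, and $A(Z)*B$ is not the whole space. So this complement has more than $t$ elements and $k(A(Z)*B)\geq r+t-1$. Applying Proposition \ref{CD} on $Z$ as well, we find
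$$
2t+g\geq k(A(Z)*B)+k((A*B)|_Z)\geq r+t-1+\min\{|Z|,\,2t-r\}.
$$
The minimum cannot be $2t-r$, since $g<t-1$. Hence $|Z|\leq t+g+1-r$.
\end{proof}

\subsection{Existence of pairs for AG codes}

For AG codes on smooth curves the next result goes back to \cite[Proposition 4.2]{P96}.

\begin{prop}\label{existence}
Let $C$ be an $[n,k]$ code with $k\geq1$, $n-k=2t+g$ and $g\leq t$. Suppose that $k(C_I)=k$, and that $C_I$ is a subcode of an AG code of designed distance at least $2t+1$ on a curve of arithmetic genus $\gamma\leq g-|I|$. Then $C$ has a $t$-ECP.
\end{prop}

\begin{proof}
By Lemma \ref{AG:lemma} we have $d(C)\geq2t+1$, and $(C_I)^\perp$ contains a code $C(X,\cF)$ with $\chi(\cF)\geq2t+\gamma$. After twisting $\cF$ down at smooth points other than the $\xi_i$, we may assume $\chi(\cF)=2t+\gamma$. Then $h^0(\cF_Z)=t+\gamma$ for every set $Z$ of $t$ positions outside $I$. Let $R$ be a sum of $t+\gamma$ general smooth points. Then $H^0(\cF_Z(-R))=0$ for all these $Z$.

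Let $A$ and $B$ be obtained by evaluating $H^0(\cO_X(R))$ and $H^0(\cF(-R))$. Then $A*B\subseteq C(X,\cF)$. The space $H^0(\cF(-R))$ has dimension at least $t$ and is mapped injectively to any $t$ positions, so $B$ is MDS of dimension $t$. A nonzero $y\in H^0(\cO_X(R))$ that vanishes at the positions $Z$ maps $\cF(-R)$ into $\cF_Z$, so $|Z|\leq t+\gamma<n-|I|$. Hence $k(A)=h^0(\cO_X(R))\geq t+1$ and $d(A)\geq n-t-g$.

Extend $A$ by zeros on $I$, and extend $B$ to an MDS code of length $n$. Then E.1--E.3 hold, and $d(A)+d(C)\geq n+t+1-g>n$.
\end{proof}

\section{Deleting and transforming}
\label{Systems:section}

In this section and the next we fix an integer $g\geq1$, a code $C$ with $d(C^\perp)\geq g+3$, and a set $\Omega$ of positions of $C$.

\begin{defi}
Let $P$ be a set of positions disjoint from $\Omega$. Let $W$ and $E$ be subspaces of $\ff^\Omega$ with $\one\in W$. For each $p\in P$ let linear forms $w\mapsto w_p$ on $W$ and $e\mapsto e_p$ on $E$ be given. We distinguish the two products
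$$
we=(w_ie_i)_{i\in\Omega}\qquad\mbox{and}\qquad w*e=(w_ie_i)_{i\in\Omega\cup P},
$$
and we put
$$
s=|P|+1-\dim W,\qquad h=\dim (C|_\Omega)^\perp-\dim E .
$$
We call $(P,W,E)$, with these forms, a \emph{system} if:
\begin{itemize}
\itemsep0em
\item[S.1] $w*e\in C^\perp$ for all $w\in W$ and $e\in E$;
\item[S.2] $w_P=0$ if and only if $w$ is a multiple of $\one$;
\item[S.3] a nonconstant $w\in W$ takes each value at most $\wt(w_P)+g$ times on $\Omega$;
\item[S.4] $s+h\leq g$.
\end{itemize}
The system is \emph{complete} if $E\to\ff^P$ is onto, and $we\in E$ whenever $w_P*e_P=0$.
\end{defi}

Taking $w=\one$ in S.1 shows that $E\subseteq(C|_\Omega)^\perp$, and $h$ is its codimension. By S.2 the image of $W$ in $\ff^P$ has codimension $s$. The model to keep in mind is a space $W$ of functions on a curve with at most simple poles at $P$. There $w_p$ is the polar coefficient and S.1 is the residue theorem.

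A system $(P',W',E')$ is a \emph{descendant} of $(P,W,E)$ if $P'\subseteq P$, $W'\subseteq W$, $E'\supseteq E$, and for each $p\in P'$ the new form on $E'$ restricts on $E$ to a scalar multiple, possibly zero, of the old one. This relation is transitive.

For $Q\subseteq P$ let $W(Q)$ and $E(Q)$ be the subspaces on which the forms indexed by $Q$ vanish. Put
$$
\rho(Q)=\dim W/W(Q),\qquad \tau(Q)=2\rho(Q)-|Q|.
$$
Both functions are submodular, and $\tau(P)=|P|-2s$. Let $\delta$ be the codimension of the image of $E$ in $\ff^P$. We measure a system by
$$
\Phi=\tau(P)-3h-\delta .
$$

The first operation is the \emph{deletion} of $Q\subseteq P$. It gives the descendant $(P\setminus Q,W(Q),E)$. It leaves $h$ unchanged, does not increase $s$ or $\delta$, and replaces $\tau(P)$ by $\tau(P)-\tau(Q)$. So it lowers $\Phi$ by at most $\tau(Q)$. It also preserves completeness.

The second operation is a variant of Dyson's $e$-transform, which was carried over to products of vector spaces in \cite{HLX} and to codes in \cite{MZ}. The difference here is that the forms indexed by $P$ have to be rebuilt.

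\begin{lemma}[Transform]\label{transform}
Let $(P,W,E)$ be a system with $\delta=0$. Let $f\in E$ and let $S$ be the support of $f_P$. Put
$$
W'=\{w\in W(S)\mid wf\in E\},\qquad E'=E+W(S)f,
$$
and let $Q\supseteq S$ be the set of $p\in P$ such that $w_p=0$ for all $w\in W'$. Then:
\begin{enumerate}
\item $\dim W(S)/W'\leq h$.
\item $w*(w'f)=w'*(wf)$ for all $w,w'\in W'$.
\item $(P\setminus S,W',E')$ is a descendant for suitable forms, those on $W'$ being unchanged outside $Q$. Its measure $\Phi'$ satisfies
\begin{equation}\label{gain}
\Phi'-\Phi\geq\dim W/W'+\rho(Q)-|Q|-2|S| .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Put $d=\dim W(S)/W'=\dim E'/E$. For $w\in W(S)$ we have $w_P*f_P=0$, so $wf\in(C|_\Omega)^\perp$ by S.1. Hence $d\leq h$.

The image of $W'$ in $\ff^{P\setminus S}$ has codimension $s'=s+d+\rho(S)-|S|\leq s+d\leq g$. The word $w*(w'f)-w'*(wf)$ lies in $C^\perp$, vanishes on $\Omega$, and is supported in the union of the supports of $w_P$ and $w'_P$. Choose a basis of $W'$ consisting of $\one$ and of lifts of the rows of a systematic generator matrix of this image. For two basis vectors the union of the supports has at most $s'+2\leq g+2$ elements, so the word is zero. The second statement follows by bilinearity.

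Consequently, for each $p\in P\setminus Q$ there is a scalar $v_p$ with $(w'f)_p=v_pw'_p$ for all $w'\in W'$. For $w'\in W'$, $e\in E$ and $w\in W(S)$ define the new forms by
$$
\begin{array}{lll}
w'\mapsto w'_p, & e+wf\mapsto e_p+v_pw_p & \mbox{ if } p\in P\setminus Q,\\[2pt]
w'\mapsto (w'f)_p,\quad & e+wf\mapsto w_p & \mbox{ if } p\in Q\setminus S.
\end{array}
$$
The forms on $E'$ are well defined, since $e+wf=0$ implies $w\in W'$. The new product of $w'$ and $e+wf$ is the old word $w'*e+w*(w'f)$, which gives S.1. The new forms vanish on $\one$, and the support of $w'_P$ can only grow, which gives S.2 and S.3. The new value of $h$ is $h-d$, which gives S.4.

Under the new forms $E$ maps onto $\ff^{P\setminus Q}\times\{0\}$, and the image of $E'$ in $\ff^{Q\setminus S}$ has dimension $\rho(Q)-\rho(S)$. So $\delta'\leq|Q|-\rho(Q)$. Finally
$$
\Phi'-\Phi=-2(\rho(S)+d)+|S|+3d-\delta'=\dim W/W'+|S|-3\rho(S)-\delta',
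$$
and (\ref{gain}) follows from $\rho(S)\leq|S|$.
\end{proof}

\begin{prop}\label{completion}
Every system with $\Phi\geq1$ has a complete descendant in which $|P|=2s+1$ and $\tau(Q)\geq1$ for all nonempty $Q\subseteq P$.
\end{prop}

\begin{proof}
Among the descendants with $\Phi\geq1$ choose one for which $\dim W+|P|$ is minimal. Every sequence of operations that lowers $\dim W+|P|$ must then lower $\Phi$.

\emph{Step 1: consequences of deletion.} If $\delta>0$, then some form $e\mapsto e_p$ is a combination of the others. Deleting $p$ lowers $\delta$ by one and $\tau(P)$ by at most one, contradicting minimality. So $\delta=0$. Likewise $\tau(Q)\geq1$ for all nonempty $Q$, since otherwise we could delete $Q$.

\emph{Step 2: transforms with $|S|\leq1$.} In Lemma \ref{transform} we have $W'\subseteq W(Q)$, and the right-hand side of (\ref{gain}) equals
$$
\dim W(Q)/W'+\tau(Q)-2|S| .
$$
For $f\in E(P)$ this is nonnegative, so $W'=W$. That is,
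\begin{equation}\label{free}
wf\in E\quad\mbox{for all } w\in W,\ f\in E(P).
\end{equation}
For $p\in P$ choose $f^p\in E$ whose image in $\ff^P$ is the unit vector at $p$. The transform by $f^p$ lowers $|P|$, so $\dim W(Q)/W'+\tau(Q)\leq1$. Hence its set $Q=Q_p$, which contains $p$, satisfies
\begin{equation}\label{single}
\tau(Q_p)=1,\qquad \{w\in W(p)\mid wf^p\in E\}=W(Q_p).
\end{equation}
Call $p$ \emph{bad} if $Q_p\neq\{p\}$. In that case $\rho(Q_p)\geq2$.

\emph{Step 3: several bad points.} Let $p_1,\ldots,p_m$ be bad points whose sets $Q_i=Q_{p_i}$ are pairwise disjoint, and let $U$ be the union of these sets. We claim that the transform by $f=\sum_if^{p_i}$ has $W'=W(U)$.

By (\ref{single}) we have $W'\supseteq W(U)$, with equality if $m\leq1$. Take a counterexample with $m\geq2$ minimal, and put $r=\dim W'/W(U)\geq1$. If $w\in W'$ vanishes on $Q_i$, then $wf^{p_i}\in E$. So $w(f-f^{p_i})\in E$, and $w\in W(U)$ by the minimality of $m$. Thus $W'$ has rank $r$ on each $Q_i$. With $Q$ as in Lemma \ref{transform} it follows that
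$$
u_i:=\rho(Q_i)-\rho(Q_i\cap Q)\geq r .
$$
Since $p_i\in Q_i\cap Q$, we have $\tau(Q_i\cap Q)\geq1=\tau(Q_i)$, that is $|Q_i\setminus Q|\geq2u_i$. Put $u=\sum_iu_i\geq mr$ and $T=U\setminus Q$. Then $|T|\geq2u$. From $W(U)\subseteq W(Q)$ and submodularity we get $\rho(U)=\rho(U\cup Q)\leq\rho(Q)+u$. By (\ref{gain}) the transform changes $\Phi$ by at least
\begin{align*}
(\rho(U)-r)+(\rho(U)-u)-|Q|-2m&=\tau(U\cup Q)+|T|-r-u-2m\\
&\geq 1+u-r-2m .
\end{align*}
In the new system $T$ has rank $r$, because $W'\cap W(T)=W(U)$. So deleting $T$ changes $\Phi$ by at least $|T|-2r\geq2u-2r$. The total change is at least
$$
1+3(u-r)-2m\geq1+3(m-1)-2m=m-2\geq0 .
$$
This contradicts the choice of the system and proves the claim.

\emph{Step 4: deleting the bad points.} Take a maximal family as in Step 3. By the claim and Lemma \ref{transform}(1) we have $\rho(U)-m\leq h$. Moreover $|Q_i|=2\rho(Q_i)-1\geq\rho(Q_i)+1$, so $|U|\geq\rho(U)+m$. Hence $\tau(U)\leq h$.

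Let $V$ be the union of the $Q_p$ over all bad $p$. Each of these sets meets $U$. If $U\subseteq U'\subseteq P$ and $p$ is bad, then
$$
\tau(U'\cup Q_p)\leq\tau(U')+\tau(Q_p)-\tau(U'\cap Q_p)\leq\tau(U').
$$
So $\tau(V)\leq h$. Delete $V$. The resulting system is complete by (\ref{free}) and (\ref{single}), and its value of $\tau(P)$ is at least $1+3h-h\geq1$.

Delete further sets as long as the condition $\tau(P)\geq1$ can be kept. In the final system $\tau(Q)\geq\tau(P)\geq1$ for all nonempty $Q$. Taking for $Q$ a single point gives $\tau(P)=1$, that is $|P|=2s+1$.
\end{proof}

\section{The curve of a complete system}
\label{Curve:section}

In this section $(P,W,E)$ is a complete system as in Proposition \ref{completion}. We assume in addition that $E$ contains an MDS code of dimension at least $2g+2$. Let $J=W*E\subseteq\ff^{\Omega\cup P}$, so $J\subseteq C^\perp$.

We regard $W$ as the space of linear forms on the projective space $\mathrm{Proj}\,\mathrm{Sym}\,W$, and write $\ell$ for the linear form $\one$. For $i\in\Omega\cup P$ the form $w\mapsto w_i$ defines a point $\xi_i$ of this space and a trivialization of the fibre of $\cO(1)$ at $\xi_i$. The points $\xi_p$ with $p\in P$ are well defined and distinct, since $\tau\geq1$ on sets of one or two elements.

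We obtain the curve as the joint spectrum of commuting operators, an idea familiar from the theory of spectral curves. The bound on its genus is Castelnuovo's argument, combined with matroid partition as in \cite{EK}.

\begin{lemma}\label{sheaf}
There are a coherent sheaf $\cF$ on $\mathrm{Proj}\,\mathrm{Sym}\,W$, with scheme-theoretic support $X$ of dimension one, and evaluation maps $\cF\to\ff_{\xi_i}$ for $i\in\Omega\cup P$, such that:
\begin{enumerate}
\item The hyperplane $\ell=0$ meets $X$ exactly in the points $\xi_p$, $p\in P$. At these points $X$ is smooth, the intersection is transversal and $\cF$ is invertible.
\item $H^0(\cF)=E$, where $e$ has value $e_i$ at $\xi_i$, and evaluation identifies $H^0(\cF(1))$ with $J$. Moreover $H^1(\cF)=0$.
\item $H^1(\cO_X(1))=0$ and $h^1(\cO_X)\leq s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $x\in W$ with $x_p\neq0$ for all $p\in P$. Choose $f^p\in E$ mapping to the unit vectors of $\ff^P$, and let $G$ be their span. By completeness $W*E(P)$ and all $W(p)*f^p$ lie in $\one*E$. Since $W=W(p)+\ff x$, we get $J=(\one*E)\oplus(x*G)$.

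Let $z$ be a variable, and let $M$ be the quotient of $\ff[z]\otimes E$ by the submodule generated by the elements $ze-xe$ with $e\in E(P)$. Comparing leading terms gives
$$
M=E\oplus zG\oplus z^2G\oplus\cdots .
$$
Let $M_j$ be the sum of the terms up to $z^jG$. We identify $M_1$ with $J$ by $e+ze'\mapsto\one*e+x*e'$.

For $w\in W$ define an $\ff[z]$-linear map $\mu_w:M\to M$ by $\mu_w(e)=w*e\in M_1$ for $e\in E$. It respects the relations, because $x*(we)=w*(xe)$ for $e\in E(P)$ by Lemma \ref{transform}(2). Note that $\mu_\one$ is the identity and $\mu_x=z$.

These maps commute. Indeed $\mu_w\mu_{w'}(f)=w*(w'f)$ is symmetric in $w$ and $w'$ by Lemma \ref{transform}(2), both when $f\in E(P)$, and when $f=f^p$ and $w,w'\in W(p)$. Since $W=W(p)+\ff x$ and $\mu_x$ commutes with every $\mu_w$, all commutators vanish on $E$. Hence they vanish on $M$.

Thus $\bigoplus_{j\geq0}M_j$ is a graded module over $\mathrm{Sym}\,W$, generated by $M_0$, on which $\ell$ acts by the inclusions $M_j\subseteq M_{j+1}$. Let $\cF$ be its sheaf. For $i\in\Omega$ consider the form $z^le\mapsto x_i^le_i$ on $M_j$. For $p\in P$ consider the form on $M_j$ that vanishes on $M_{j-1}$ and sends $z^je$ to $x_p^je_p$. Under these forms $\mu_w$ becomes multiplication by $w_i$, respectively $w_p$, so they define the evaluation maps.

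For $j\geq1$ the sequence $0\to M_{j-1}\to M_j\to\ff^P\to0$ is exact, and so is
$$
0\longrightarrow\cF(j-1)\stackrel{\ell}{\longrightarrow}\cF(j)\longrightarrow\textstyle\bigoplus_{p\in P}\ff_{\xi_p}\longrightarrow0 .
$$
For large $j$ we have $H^0(\cF(j))=M_j$ and $H^1(\cF(j))=0$. Descending induction with the two sequences gives the same for all $j\geq0$. This proves (2).

By Nakayama's lemma $\cF$ vanishes at the points of $\ell=0$ other than the $\xi_p$, and it is cyclic at $\xi_p$. So it is isomorphic to $\cO_X$ there, and a local equation of $\ell$ is a nonzerodivisor that generates the maximal ideal. This proves (1). Every component of positive dimension meets $\ell=0$, so $\dim X=1$.

Fix $p\in P$. For $Q\subseteq P\setminus\{p\}$ the inequality $\tau(Q\cup\{p\})\geq1$ says that $|Q|$ is at most twice the rank of the forms indexed by $Q$ on $W(p)$. By the matroid partition theorem \cite{Ed}, $P\setminus\{p\}$ is therefore the union of two sets whose forms are independent on $W(p)$. For each of these sets there is a $w\in W$ that vanishes on it and has $w_p=1$. The product of the two linear forms is a quadric that separates $\xi_p$ from the other points of $P$.

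So $H^0(\cO_X(j))\to\ff^P$ is onto for $j\geq2$, and it has corank at most $s$ for $j=1$. Now (3) follows from the sequences $0\to\cO_X(j-1)\to\cO_X(j)\to\bigoplus_p\ff_{\xi_p}\to0$, again by descending induction.
\end{proof}

Call $w\in W$ \emph{small} if it is nonconstant and $\wt(w_P)\leq s+1$. Any $s+1$ points of $P$ contain the support of $w_P$ for some small $w$. If $w$ is small, then so is $w-\lambda\one$ for every $\lambda\in\ff$. The rational function $w/\ell$ on $X$ has simple poles at the $\xi_p$ with $w_p\neq0$, and is regular elsewhere.

\begin{lemma}\label{injective}
Let $w$ be small and let $F$ be the support of $w_P$. Then multiplication by $w/\ell$ is an injective map from $J(F)$ to $J$. In particular, no nonzero subspace of $H^0(\cF)$ is stable under $w/\ell$.
\end{lemma}

\begin{proof}
By Lemma \ref{sheaf} the function $w/\ell$ maps $J(F)$ into $J$. On the positions $\Lambda=\Omega\cup(P\setminus F)$ it acts coordinatewise. Let $Z\subseteq\Lambda$ be the set of positions where it vanishes. By S.3 we have $|Z\cap\Omega|\leq2g+1$, so $E$ maps onto $\ff^{Z\cap\Omega}$. Since $J$ contains $\one*E$ and maps onto $\ff^P$, it maps onto $\ff^Z$. Therefore the induced map
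$$
w/\ell:\ \ff^\Lambda/J(F)\longrightarrow\ff^\Lambda/(J|_\Lambda)
$$
is onto, and its kernel has dimension at most $|F|$. This kernel contains the classes of all words supported on $Z$.

If $|Z|>|F|$, then any $|F|+1\leq g+2$ positions of $Z$ support a nonzero word of $J(F)\subseteq C^\perp$, which is impossible. So $|Z|\leq g+1$. A word of $J(F)$ that is killed by $w/\ell$ is supported on $Z$, hence is zero.

A nonzero stable subspace of $H^0(\cF)$ would contain an eigenvector $e$, with eigenvalue $\lambda$ say. Then $(w-\lambda\one)/\ell$ would kill $\ell e\in J(F)$.
\end{proof}

\begin{prop}\label{curve}
There is a morphism $\varphi:X\to X'$ onto an integral projective curve of arithmetic genus at most $s$, which is birational on one component $X_1$ of $X$ and contracts all others. The sheaf $\cF'=\varphi_*\cF$ is a rank one sheaf with $\chi(\cF')=\dim E$, its evaluation at the positions $\Omega$ is a surjection of sheaves, and $E=C(X',\cF')$.
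\end{prop}

\begin{proof}
\emph{$X$ is reduced and connected.} A subsheaf of $\cF$ of finite length is supported away from $\ell=0$. So its sections are stable under every $w/\ell$, and it is zero by Lemma \ref{injective}. In particular $X$ has no isolated points. The nilradical of $\cO_X$ is supported away from $\ell=0$, hence on a finite set. So it kills $\cF$, and therefore it is zero.

For a union $Y$ of components, $\deg Y$ is the number of points $\xi_p$, $p\in P$, on $Y$. Recall that $\deg X=2s+1$. Let $Y$ be connected with $\deg Y\leq s$. Then there is a small $w$ such that $w/\ell$ is regular on $Y$, and hence constant on $Y$. We may assume that this constant is zero. If $X$ were disconnected, then we could take for $Y$ a connected component, and $w/\ell$ would kill $H^0(\cF|_Y)$. This space is nonzero, since $E$ maps onto $\ff^P$. So $X$ is connected.

\emph{Some component has degree at least $s+1$.} Let $Y$ and $w$ be as above. By Lemma \ref{injective}, $(w/\ell)J(F)$ has codimension at most $s+1$ in $J$. So the image of $J$ in the stalks at the generic points of $Y$ has dimension at most $s+1$. On the other hand, each of the two steps of the chain $J\supseteq\ell E\supseteq\ell E(P)$ contributes at least $\deg Y$ to this dimension, as one sees by evaluating $J$ and $E$ at the points $\xi_p\in Y$. Hence
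$$
2\deg Y\leq s+1,
$$
with strict inequality if some section in $E(P)$ is nonzero at a generic point of $Y$.

Suppose that all components have degree at most $s$. Then they all have degree at most $(s+1)/2$. Since $\dim E\geq2g+2>|P|$, there is a component $Y_0$ on which some section in $E(P)$ is generically nonzero. If $Y\supseteq Y_0$ is connected of degree at most $s$, then $\deg Y\leq s/2$. So the degree is still at most $s$ after adding an adjacent component. By induction $\deg X\leq s$, a contradiction.

\emph{The contraction.} Let $X_1$ be a component of degree at least $s+1$, and let $D$ be the sum of the points $\xi_p$ on it. The numbers $h^1(\cO_X(mD))$ do not increase with $m$. Once they are constant, $H^0(\cO_X(mD))$ maps onto its restriction to $D$, so $\cO_X(mD)$ is globally generated. Let $\varphi:X\to X'$ be the Stein factorization of the associated morphism. It has connected fibres, satisfies $\varphi_*\cO_X=\cO_{X'}$, and contracts exactly the components other than $X_1$. So $X'$ is an integral curve and $\varphi$ is birational on $X_1$. The Leray spectral sequence embeds $H^1(\cO_{X'})$ in $H^1(\cO_X)$ and $H^1(\cF')$ in $H^1(\cF)=0$. This gives the genus bound and $\chi(\cF')=\dim E$.

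Choose a small $w$ such that all poles of $w/\ell$ lie in $D$. The sections of $\cF$ that vanish at the generic point of $X_1$ form a space stable under $w/\ell$, so this space is zero. Hence $\cF'$ is torsion-free, and it has rank one by Lemma \ref{sheaf}(1). Finally $w/\ell$ is constant on the fibres of $\varphi$. By S.3, at most $2g+1$ positions of $\Omega$ lie over any point of $X'$, and $E$ maps onto these positions. So $\cF'\to\bigoplus_{i\in\Omega}\ff_{\varphi(\xi_i)}$ is surjective.
\end{proof}

\section{Lengthening a pair}
\label{Length:section}

\begin{prop}\label{lengthen}
Let $g\geq1$ and $t\geq3g+1$. Let $C$ be an $[n,k]$ code with $n-k=2t+g$ and $d(C^\perp)\geq g+3$. Let $(A,B)$ be a $t$-ECP for $C$, with $A$ nondegenerate of dimension $t+1$ and $B$ MDS of dimension $t$. Then there are codes $A^+$, $B^+$, $C^+$ with $t-1$ additional positions such that:
\begin{enumerate}
\itemsep0em
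\item $(A^+*B^+)\perp C^+$;
\item $B^+$ and $C^+$ arise by appending columns to generator matrices of $B$ and $C$, the code $B^+$ is MDS, and $d((C^+)^\perp)\geq g+3$;
\item $A^+$ maps onto the new positions, with kernel $A$.
\end{enumerate}
\end{prop}

\begin{proof}
Note that $k\geq g+2$ and $t\geq2g+2$. Choose a nonzero $\alpha\in A$ that vanishes at $t$ positions whose columns in $A$ are independent. Let $P_0$ be the set of all zeros of $\alpha$, and let $\Omega$ be its complement. By Lemma \ref{zeros} we have $t\leq|P_0|\leq t+g$. So $|\Omega|\geq t+k>t+g$, and restriction to $\Omega$ is injective on $A$ and on $B$. It is injective on $C$ by E.4.

On $\Omega$ put $W_0=\alpha^{-1}A$ and $E_0=\alpha B$, with the forms $\alpha^{-1}a\mapsto a_p$ and $\alpha b\mapsto b_p$ for $p\in P_0$. Then S.1 and S.2 hold. If $w=\alpha^{-1}a$ is nonconstant, then $a-\lambda\alpha$ has at most $t+g$ zeros, of which at least $t-\wt(w_{P_0})$ lie in $P_0$. This gives S.3. Furthermore $s=\delta=|P_0|-t$ and $h=g-s$. So $(P_0,W_0,E_0)$ is a system with
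$$
\Phi=(t-s)-3(g-s)-s=t-3g+s\geq1 .
$$
Let $(P,W,E)$ be a complete descendant as in Proposition \ref{completion}. Since $E\supseteq E_0$, Section \ref{Curve:section} applies.

Consider the smooth points $o$ of $X$ on $X_1$, different from the $\xi_i$, near which $\varphi$ is an isomorphism. For $b\in B$ let $b(o)$ be the value at $o$ of the section $\alpha b\in E=H^0(\cF)$, in a chosen basis of the fibre. If $b\neq0$, then $b(o)\neq0$ for almost all $o$, since $\cF'$ is torsion-free. We keep only those $o$ for which the form $b\mapsto b(o)$ is nonzero.

Since $H^1(\cO_X(1))=0$, there is a section $y_o$ of $\cO_X(1)(o)$ with a pole at $o$. Evaluate $y_o\cdot\alpha b$ at the positions $\Omega\cup P$ and extend by zeros. By the definition of a descendant, the result is $a^o*b$ for a word $a^o\in\ff^n$ that does not depend on $b$. If $b(o)=0$, then $y_o\cdot\alpha b\in H^0(\cF(1))=J$, so $a^o*b\in C^\perp$. Hence there is a linear form $c\mapsto c(o)$ on $C$ such that
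\begin{equation}\label{residue}
(a^o*b)\cdot c+b(o)c(o)=0\quad\mbox{for all } b\in B,\ c\in C .
\end{equation}

We claim that if $c\neq0$, then $c(o)\neq0$ for almost all $o$. Suppose that $c(o)=0$ for all $o$ in a finite set $R$. The space $H^0(\cF(1)(R))$ is spanned by $J$ and the sections $y_o\cdot\alpha b$ with $o\in R$. So $c$ is orthogonal to all its words, and in particular to those of $\ell H^0(\cF(R))$. These words vanish on $P$. For large $R$ they fill $\ff^\Omega$, by Lemma \ref{AG:lemma}(1) applied to $\cF'_\Omega(\varphi(R))$. Then $c_\Omega=0$, so $c=0$. This proves the claim.

We can now choose $o_1,\ldots,o_{t-1}$ one after the other, in such a way that $b\mapsto b(o_j)$ is independent of any $t-1$ earlier coordinates of $B$, and $c\mapsto c(o_j)$ is independent of any $g+1$ earlier coordinates of $C$. Appending these forms gives $B^+$ and $C^+$. Let $A^+$ be spanned by $A$, extended by zeros, and by the words $a^{o_j}$, extended by the $j$-th unit vector. Then (1) follows from (\ref{residue}).
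\end{proof}

\section{Main Theorem}
\label{MT:section}

\begin{thm}\label{mainthm}
Let $g\geq0$ and $t\geq\max\{2,3g+1\}$. Let $C$ be an $[n,k]$ code over $\ff_q$ with $n-k=2t+g$ and $d(C^\perp)\geq g+3$. Then the following statements are equivalent:
\begin{enumerate}
\item $C$ has a $t$-ECP over a finite extension of $\ff_q$.
\item There is a set $I$ of positions with $k(C_I)=k$ such that, over a finite extension of $\ff_q$, $C_I$ is a subcode of an AG code $D$ of designed distance at least $2t+1$ on an integral curve of arithmetic genus at most $g-|I|$.
\end{enumerate}
Moreover, let $(A,B)$ be a $t$-ECP with $k(A)=t+1$ and $k(B)=t$. Then one can take for $I$ the set of positions where $A$ vanishes identically, and choose $D$ such that $A_I$ and $B_I$ are, up to column multipliers, subcodes of the AG code $D^\perp$.
\end{thm}

\begin{proof}
Statement (2) implies (1) by Proposition \ref{existence}.

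Conversely, let $(A,B)$ be a $t$-ECP. Passing to general subcodes, we may assume that $k(A)=t+1$ and that $B$ is MDS of dimension $t$. Let $I$ be the set of positions where $A$ vanishes. By E.4 we have $|I|<d(C)$, so $k(C_I)=k$. The code $A_I*B_I$ has no word of weight one. Hence $n-|I|>t$, and $k(A_I*B_I)\geq2t$ by Proposition \ref{CD}. It follows that $|I|\leq g$ and that $(A_I,B_I)$ is a $t$-ECP for $C_I$. Replacing $C$ by $C_I$ and $g$ by $g-|I|$, we may assume that $A$ is nondegenerate.

If $k(A*B)=2t$, then $A$ is MDS by Lemma \ref{zeros} with $g=0$. Since $k\geq2$, Proposition \ref{CD}(2) shows that $A*B$ is a GRS code, and we take $D=(A*B)^\perp$.

Now let $k(A*B)>2t$, so $g\geq1$. Take $A^+$, $B^+$ and $C^+$ from Proposition \ref{lengthen}. We define a system for the code $C^+$, in which $\Omega$ consists of the $n$ old positions and $P$ of the $t-1$ new ones. Let $\beta\in B^+$ be a word whose zero set is $P$. On $\Omega$ put
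$$
W=\beta^{-1}B^+,\qquad E=\beta A^+,
$$
with the forms $\beta^{-1}b\mapsto b_p$ and $\beta a\mapsto a_p$. The latter are well defined: a nonzero word of $A^+$ supported on $P$ would give a word of weight one in $A^+*B^+$. Condition S.1 is clear, and S.2 and S.3 hold because $B^+$ is MDS. We have $\dim E=2t$, $s=\delta=0$ and $h=g$. So this is a system, with $\Phi=t-1-3g\geq0$.

The products $wf$ with $w\in W$ and $f\in E(P)=\beta A$ span $A*B$, whose dimension exceeds that of $E$. So a general $f\in E(P)$ has no zero on $\Omega$ and satisfies $Wf\not\subseteq E$. Transform by $f$. Here $S$ is empty, $W'\neq W$ and $\rho(Q)=|Q|$, so the new system has $\Phi\geq1$ by (\ref{gain}). Its space $E'$ contains $\beta A$ and the MDS code $Wf=f\beta^{-1}B$ of dimension $t\geq2g+2$.

By Propositions \ref{completion} and \ref{curve} there is a descendant, with invariants $s$ and $h$, whose space $E''\subseteq C^\perp$ is an AG code $C(X',\cF')$ on a curve of arithmetic genus $\gamma\leq s\leq g$. By S.4,
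$$
\chi(\cF')=\dim E''=2t+g-h\geq2t+s\geq2t+\gamma .
$$
By Lemma \ref{AG:lemma}(3), $D=(E'')^\perp$ is an AG code of designed distance at least $2t+1$. It contains $C$, and $D^\perp$ contains $\beta A$ and $f\beta^{-1}B$.
\end{proof}

For $g=0$ this is the characterization of GRS codes in \cite{MP}. The next case covers the MDS codes of minimum distance $2t+2$ and dimension at least $3$, as well as the near-MDS codes of minimum distance $2t+1$ and dimension at least $4$. MDS codes of dimension at most $2$ are always GRS.

\begin{cor}\label{even}
Let $t\geq4$ and let $C$ be an $[n,k]$ code with $n-k=2t+1$ and $d(C^\perp)\geq4$. Then $C$ has a $t$-ECP if and only if one of the following holds over $\ff$:
\begin{enumerate}
\itemsep0em
\item $C$ is a subcode of a GRS code of dimension $k+1$;
\item puncturing $C$ in one suitable position gives a GRS code of dimension $k$;
\item $C=C(X,\cF)$, where $X$ has arithmetic genus one and $\deg\cF=k$.
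\end{enumerate}
\end{cor}

\begin{proof}
Apply Theorem \ref{mainthm} with $g=1$. The pair $(\gamma,|I|)$ is $(0,0)$, $(0,1)$ or $(1,0)$, and the sheaf of $D$ has degree at most $k-|I|$. So the dimension of $D$ is at most $k+1$, $k$ and $k$, respectively.
\end{proof}

The following examples show that a lower bound on $t$ is needed.

\begin{ex}\label{t=3}
Corollary \ref{even} fails for $t=3$. Take ten points in the projective plane, no three on a line and not all on a cubic. Let $C$ be the corresponding $[10,3,8]$ MDS code. Put $B=C$ and $A=(C*C)^\perp$. Then $k(A)=4$ and $d(A)\geq4$, so $(A,B)$ is a $3$-ECP for $C$.

However, each case of the corollary would put the ten points on a cubic. In the first they lie on a rational curve of degree at most $3$. In the second, nine of them lie on a conic. In the third they lie on the cubic $X$ if $\cF$ is invertible. Otherwise $\cF$ is the direct image of $\cO_{\mathbb P^1}(2)$ under the normalization, and they lie on the union of a conic and a line.
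\end{ex}

\begin{ex}\label{surface}
For every $g\geq1$, Theorem \ref{mainthm} fails for $t=g+1$. Take $n$ general points of the affine plane with coordinates $x,v$, where $n$ is large in terms of $g$. Let $B$ be obtained by evaluating $\langle1,x,\ldots,x^{t-1}\rangle$, and $A$ by evaluating $\langle1,x,\ldots,x^{t-1},v\rangle$. Then $A*B$ is obtained by evaluating
$$
U=\{p(x)+v\,r(x)\mid \deg p\leq2t-2,\ \deg r\leq t-1\},
$$
which has dimension $3t-1=2t+g$. All three codes are MDS, and $(A,B)$ is a $t$-ECP for the MDS code $C=(A*B)^\perp$.

Suppose that statement (2) holds. As in Proposition \ref{existence}, $(C_I)^\perp$ contains a code $C(X,\cF)$ with $\chi(\cF)=2t+\gamma$. It corresponds to a subspace of $U$ of dimension at least $2t$. This subspace contains independent $u_0,u_1\in\ff[x]$ and some $u_2\notin\ff[x]$. The three corresponding sections of $\cF$ satisfy a homogeneous equation $H=0$ of degree at most $\deg\cF$. The polynomial $H(u_0,u_1,u_2)$ is nonzero, since $u_1/u_0$ and $u_2/u_0$ are algebraically independent. It vanishes at all positions except those in $I$ and those at singular points of $X$. Both its degree and the number of exceptions are bounded in terms of $g$. This is impossible for sufficiently many general points.
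\end{ex}

\section{Conclusion}

For $t\geq3g+1$ and dual distance at least $g+3$, a code of redundancy $2t+g$ has a $t$-error-correcting pair precisely when it comes, by taking a subcode and adding positions, from an AG code of designed distance at least $2t+1$. The arithmetic genus and the number of added positions sum to at most $g$.

The bound on $t$ is optimal for $g=1$ by Example \ref{t=3}. For $g\geq2$ we have not determined the optimal bound. By Example \ref{surface} it lies between $g+2$ and $3g+1$, and the analogy with Freiman's theorem suggests that it exceeds $g$ by at most a constant. We also do not know how far the condition on the dual distance can be weakened.

\begin{thebibliography}{99}
\bibitem{XL} R.~Xiao and Q.~Liao. An improvement for error-correcting pairs of some special MDS codes. The main result is restated in \cite[Section 2.1]{HZL}.
\end{thebibliography}

\end{document}
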